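\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\bT{\mathbf T}
\def\bE{\mathbf E}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\g{\gamma}
\DeclareMathOperator{\sgn}{sgn}

\title[Even gaps and monotonicity in the genus]{Numerical semigroups
with a given number of even gaps: monotonicity in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Math. Subj. Class.}: Primary 20M14; Secondary 05A15, 05A16}
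\thanks{{\em Keywords}: numerical semigroup, genus, even gap, relative
ideal, container method}

\begin{document}

\begin{abstract}
Let $N_\g(g)$ count the numerical semigroups of genus $g$ with exactly
$\g$ even gaps. This number vanishes for $g<3\g/2$ and does not depend on
$g$ for $g\geq 3\g$. Bernardini and Torres proposed that it increases
strictly in between. We prove this with at most finitely many exceptions:
for every large $g$ we have $N_\g(g+1)>N_\g(g)$ for all
$\g=\lfloor g/3\rfloor+1,\ldots,\lfloor 2g/3\rfloor$. We also find the
exponential growth rate of $N_\g(g+1)-N_\g(g)$, uniformly in this whole
range. Finally, for $3/2<g/\g<(7+\sqrt3)/4$ we obtain an asymptotic formula
for $N_\g(g)$, which refines Zhai's theorem on the number of numerical
semigroups of genus $g$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A subset $S$ of $\bN_0=\{0,1,2,\ldots\}$ is a {\em numerical semigroup} if
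it contains $0$, is closed under addition, and misses only finitely many
elements of $\bN_0$. The missing elements are the {\em gaps} of $S$ and
their number is the {\em genus} $g(S)$. The {\em multiplicity} $m(S)$ is
the least positive element of $S$, and the {\em Frobenius number} $F(S)$ is
the largest integer outside $S$. One has
\begin{equation}\label{eq1.1}
m(S)\leq g(S)+1\qquad\text{and}\qquad F(S)\leq 2g(S)-1\, ;
\end{equation}
we refer to \cite{RGS} for these and other basic facts.

Let $n_g$ be the number of numerical semigroups of genus $g$. Much of the
work on this sequence, surveyed in \cite{Kaplan2}, comes from two
predictions of Bras-Amor\'os \cite{Amoros1}:
\begin{enumerate}
\item[(A)] $n_{g+2}\geq n_{g+1}+n_g$ for all $g$;
\item[(B)] $n_{g+1}/n_g$ tends to $\varphi=(1+\sqrt5)/2$.
\end{enumerate}
Building on Zhao \cite{Zhao}, Zhai \cite{Zhai} proved that
$n_g\varphi^{-g}$ has a positive finite limit, whence (B). Bacher
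\cite{Bacher} and Zhu \cite{Zhu} gave other proofs, with exponentially
small error terms. The weak form $n_{g+1}\geq n_g$ of (A) was recently
established for all $g$ by Liu \cite{Liu}, with the help of a computer.

It is expected that monotonicity survives when a second invariant is held
fixed. This was conjectured by Kaplan \cite{Kaplan} for the multiplicity
and by Bras-Amor\'os \cite{Amoros3} for the ordinarization number (see also
\cite{CK}). Bernardini and Torres \cite{BT} considered the number of even
gaps, an invariant suggested by double coverings of curves. Let $N_\g(g)$
be the number of numerical semigroups of genus $g$ with $\g$ even gaps. It
is shown in \cite{BT} that $N_\g(g)=0$ for $2g<3\g$, and that
$N_\g(g)\leq N_\g(3\g)$ with equality exactly when $g\geq3\g$. The values
for $g\leq 27$ listed there support a positive answer to the question which
that paper leaves open:
\begin{equation}\label{eq1.2}
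\text{Is $N_\g(g+1)>N_\g(g)$ for
$\g=\lfloor g/3\rfloor+1,\ldots,\lfloor 2g/3\rfloor$\,?}
\end{equation}
Bernardini \cite{Bernardini} translated the problem into a count of lattice
points in polytopes, and checked monotonicity for the semigroups whose
least positive even element is $4$.

The results on $n_g$ quoted above do not decide (\ref{eq1.2}), for two
reasons. First, unless $\g$ is close to $g/2$, the semigroups in question
form an exponentially small part of those of genus $g$. Second, for
$g/\g$ large the two sides of (\ref{eq1.2}) agree up to an exponentially
small relative error, so even an asymptotic formula for $N_\g(g)$ would not
suffice.

In this paper we prove that {\em the answer to (\ref{eq1.2}) is positive
for every sufficiently large $g$, simultaneously for all $\g$ in the stated
range} (Theorem \ref{main}). We also find the size of the difference. Put
\begin{equation}\label{eq1.3}
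P=uv(1+u)(1+v)\, ,\qquad Q=u^3v^5(1+v)(2+u+uv)\, ,
\end{equation}
let $\cR$ be the set of pairs of positive reals $(u,v)$ with $P\leq1$ and
$Q\leq1$, and define
\begin{equation}\label{eq1.4}
\psi(\kappa)=\inf_{(u,v)\in\cR}(-\log u-\kappa\log v)\, ,\qquad
\tfrac12\leq\kappa\leq2\, .
\end{equation}
Then, uniformly for $3\g/2\leq g<3\g$,
\begin{equation}\label{eq1.5}
N_\g(g+1)-N_\g(g)=\exp\big(\g\,\psi(g/\g-1)+o(\g)\big)\, .
\end{equation}
The proofs use no computer calculation. We have not computed the genus from
which (\ref{eq1.2}) holds, so finitely many cases of the question remain
undecided.

In Section \ref{s2} we describe a semigroup by its even and odd parts, and
prove the container lemma on which our main upper bounds rest. Section
\ref{s3} treats $g/\g$ near $3/2$ and near $3$ by double counting. In
Section \ref{s4} we find an asymptotic formula for the difference in
(\ref{eq1.5}), valid until $g/\g$ slightly exceeds $(7+\sqrt3)/4$. For
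larger $g/\g$ we count instead the sets which {\em fail} to be semigroups;
this is done in Section \ref{s5}, where the polynomial $Q$ appears.
Finally, in Section \ref{s6} we put the four ranges together and derive an
asymptotic formula for $N_\g(g)$ (Corollary \ref{cor6.2}).

\section{On the odd part of a numerical semigroup}\label{s2}

Intervals consist of integers, unless they are ranges of a real parameter.
We write $\binom{N}{\leq j}=\sum_{i\leq j}\binom Ni$. Recall that, given
$\delta>0$, we have $\binom{N}{\leq\epsilon N}\leq\exp(\delta N)$ for all
small enough $\epsilon>0$.

A {\em numerical set} is a set $X\subseteq\bZ$ which is bounded below and
contains all large integers. We let $F(X)$ be the largest integer not in
$X$, and $\deg X=\#(\bN_0\setminus X)-\#(X\setminus\bN_0)$. Then
$$
\deg(X+c)=\deg X+c\, ,\qquad
\deg X=\deg Y+\#(Y\setminus X)\quad\text{if $X\subseteq Y$}\, .
$$
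Let $T$ be a numerical semigroup and $T^*=T\setminus\{0\}$. An {\em ideal}
of $T$ is a numerical set $E$ with $E+T\subseteq E$. Its {\em generators}
are the elements of $E\setminus(E+T^*)$. They are pairwise incongruent
modulo $m(T)$, together with $T$ they determine $E$, and deleting any set
of them leaves an ideal. An integer $x\notin E$ is {\em addable} if
$x+T^*\subseteq E$, that is, if $E\cup\{x\}$ is an ideal.

\begin{definition}\label{def2.1}
A {\em pair of type $(\g,k)$} is a numerical semigroup $T$ of genus $\g$
together with an ideal $E$ of $T$ of degree $k$. It is {\em good} if
$E+E+1\subseteq T$, and {\em bad} otherwise. The numbers of good and of bad
pairs of type $(\g,k)$ are denoted by $a(\g,k)$ and $b(\g,k)$, and
$$
\Delta(\g,k):=a(\g,k+1)-a(\g,k)\, .
$$
\end{definition}

For a pair $(T,E)$ we always write
$$
m=m(T)\, ,\qquad F=F(T)\, ,\qquad e=\min E\, ,\qquad B=E-e\, .
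$$
Thus $T\subseteq B\subseteq\bN_0$, so that $e\leq k\leq e+\g$ and
$F(E)\leq e+F$. The next lemma restates known facts (cf. \cite{BT},
\cite{DS}).

\begin{lemma}\label{lem2.2}
\begin{enumerate}
\item[\rm(1)] $a(\g,k)=N_\g(\g+k)$.
\item[\rm(2)] $\Delta(\g,k)=b(\g,k)-b(\g,k+1)$.
\item[\rm(3)] A good pair satisfies $E+e+1\subseteq T^*$ and $e\geq\g-k$.
\item[\rm(4)] A bad pair satisfies $2e+1\leq F$ and $k\leq2\g-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a good pair $2e+1\in T$, so $e\geq0$. The set $2T\cup(2E+1)$, where
$2X=\{2x:x\in X\}$, is then a numerical semigroup with $\g$ even and $k$
odd gaps, and every such semigroup arises exactly once. This is (1).
Translating $E$ shows that $a(\g,k)+b(\g,k)$ does not depend on $k$, whence
(2). The inclusion in (3) is clear, and it gives $k+e+1\geq\g+1$. If the
pair is bad, some integer $\geq 2e+1$ is outside $T$; so (4) follows from
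(\ref{eq1.1}) and $k\leq e+\g$.
\end{proof}

Question (\ref{eq1.2}) therefore asks whether $\Delta(\g,k)>0$ for
$\g/2\leq k\leq 2\g-1$.

\begin{example}
The map $E\mapsto E+1$ does not settle the matter. For
$T=\langle3,4\rangle$ and $E=1+T$ the pair $(T,E)$ is good, and corresponds
to $\langle 3,8\rangle$. But $(T,E+1)$ is bad, since $5\notin T$.
\end{example}

Our main tool is a version of the graph container argument of Kleitman and
Winston \cite{KW} and Sapozhenko \cite{Sap}. It plays the role that
inequalities for graph homomorphisms play in \cite{Zhu} and \cite{Li}.

\begin{lemma}\label{lem2.4}
Let $n\geq1$ and $K=\lceil\sqrt n\,\rceil$. There is a family $\cC_n$ of at
most $\exp(o(n))$ subsets of $\bN_0$ with the following property. Suppose
that $X,Y\subseteq\bN_0$ contain $[n,\infty)$, that $D\subseteq[0,n]$ has
$K$ elements, and that $X+D\subseteq Y$. Then for more than half of the
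elements $d\in D$ there is $C\in\cC_n$ with
$$
X\subseteq C\qquad\text{and}\qquad C+d\subseteq Y\, .
$$
\end{lemma}

\begin{proof}
Start with $Z=[n,\infty)$. As long as some $x\in X$ satisfies
$\#((x+D)\setminus Z)\geq\sqrt K$, select such an $x$ and add $x+D$ to $Z$.
This stops after at most $n/\sqrt K$ steps. At the end $Z\subseteq Y$ and
$$
X\subseteq X':=\{x\in\bN_0:\#((x+D)\setminus Z)<\sqrt K\}\, .
$$
For $d\in D$ let $R_d=\{x\in X':x+d\notin Z\}\subseteq[0,n)$. Then
$\sum_d\#R_d<n\sqrt K$, so $\#R_d\leq2n/\sqrt K$ for more than half of the
$d\in D$. For such a $d$ put $C=X'\setminus(R_d\setminus X)$. Clearly
$X\subseteq C$. If $x\in C$, then $x\in X$ or $x+d\in Z$; in both cases
$x+d\in Y$. Finally, $C$ is determined by $D$, the set of selected
elements, and $R_d\setminus X$. These are subsets of $[0,n]$ of size
$O(n^{3/4})$, so only $\exp(O(n^{3/4}\log n))$ sets $C$ can occur.
\end{proof}

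From now on $n=4\g$ in this lemma, so that $K=\lceil2\sqrt\g\,\rceil$.

\begin{corollary}\label{cor2.5}
Let $\g$ be large. To each pair $(T,E)$ with $g(T)=\g$ and $0\leq e\leq\g$
one can attach $\mu\in T^*$ and sets $T_+,E_+\subseteq\bN_0$ such that
\begin{equation}\label{eq2.1}
T_++\mu\subseteq T\subseteq T_+\, ,\qquad
E_++\mu\subseteq E\subseteq E_+\, ,\qquad
\#(T_+\cap[0,\mu))\leq K\, .
\end{equation}
If $E+E+s\subseteq T$ with $s\in\{1,3\}$, one can also attach $\nu\in E$
and require
\begin{equation}\label{eq2.2}
E_++\nu+s\subseteq T\, ,\qquad \#(E_+\cap[0,\nu))\leq K\, ,\qquad
\min E_+=e\, .
\end{equation}
For given $\g$, the attached data take at most $\exp(o(\g))$ values.
\end{corollary}

\begin{proof}
Let $D$ and $D'$ consist of the $K$ smallest elements of $T^*$ and of $E$.
Both $D$ and $D'+3$ lie in $[0,4\g]$, and both $T$ and $E$ contain
$[4\g,\infty)$. Apply Lemma \ref{lem2.4} to $T+D\subseteq T$ and to
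$E+D\subseteq E$. Some $\mu\in D$ works for both, with sets $C_1$ and
$C_2$. Take $T_+=C_1\cap(\{0\}\cup D\cup[\mu,\infty))$ and $E_+=C_2$. For
the second statement apply the lemma also to $E+(D'+s)\subseteq T$. This
gives $\nu\in D'$ and a set $C_3$, and we take instead
$E_+=C_2\cap C_3\cap(D'\cup[\nu,\infty))$.
\end{proof}

We close this section with the properties of $\psi$ that will be needed.
For $v>0$ let $u(v)$ be the positive solution of $P(u,v)=1$, and set
$$
p=\frac{u(v)}{1+u(v)}\, ,\qquad q=\frac v{1+v}\, ,\qquad
\kappa(v)=\frac{1+q}{1+p}\, .
$$
Since $u(v)$ decreases, $\kappa(v)$ is strictly increasing. It tends to
$1/2$ as $v\to0$, and
$$
\kappa_0:=\kappa(1)=(3+\sqrt3)/4\, .
$$

\begin{lemma}\label{lem2.6}
\begin{enumerate}
\item[\rm(1)] There is $v_0>1$ such that, for $0<v<v_0$, the infimum
defining $\psi(\kappa(v))$ is attained at $(u(v),v)$.
\item[\rm(2)] The function $\psi$ is continuous on $[1/2,2]$, with
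$\psi(1/2)=0$ and $\psi(2)=\frac13\log2$.
\item[\rm(3)] For each compact $J\subseteq(\kappa_0,2)$ there is a compact
$\cK\subseteq\cR\cap\{v>1\}$ in which the infimum is attained for every
$\kappa\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
As functions of $(\log u,\log v)$, both $\log P$ and $\log Q$ are convex
and increasing in each variable. So $\cR$ is given by
$-\log u\geq\Lambda(\log v)$ for a convex function $\Lambda$, and
$\psi(\kappa)=\inf_t(\Lambda(t)-\kappa t)$.

(1) Let $P=1$ and $v\leq1$. Then $uv(1+\sqrt{uv})^2\leq1$, so $uv<1/2$ and
$$
Q=u^2v^4\,\frac{2+u+uv}{1+u}\leq2(uv)^2<1\, .
$$
By continuity $\Lambda(\log v)=-\log u(v)$ for all $v$ below some $v_0>1$.
Implicit differentiation gives $\Lambda'(\log v)=\kappa(v)$ there, and (1)
follows by convexity.

(2) On $\cR$ we have $u^2v\leq P\leq1$ and $2(uv^2)^3\leq Q\leq1$. Both
bounds are sharp in the limit. Indeed $u(v)^2v\to1$ as $v\to0$; and if
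$v\to\infty$ with $x=uv^2$ fixed, then $P\to x$ and $Q\to2x^3$. This gives
the two values. Being an infimum of affine functions, $\psi$ is concave and
upper semicontinuous, hence continuous on $[1/2,2]$.

(3) Choose $t_1>0$ with $\exp(t_1)<v_0$ and $\Lambda'(t_1)<\min J$. For
$\kappa\in J$ the function $\Lambda(t)-\kappa t$ decreases for $t\leq t_1$.
As $\Lambda(t)\geq2t$, it tends to infinity with $t$, uniformly in
$\kappa\in J$.
\end{proof}

\section{On the extreme values of the genus}\label{s3}

We begin with $k$ close to $\g/2$. Let $j=2k-\g$. By Lemma
\ref{lem2.2}(3), a good pair of type $(\g,k)$ satisfies
$E\subseteq[\g-k,\infty)$ and $E+e+1\subseteq T^*$, with
\begin{equation}\label{eq3.1}
\#\big([\g-k,\infty)\setminus E\big)=j\, ,\qquad
\#\big(T^*\setminus(E+e+1)\big)=k+e-\g\leq j\, .
\end{equation}

\begin{proposition}\label{prop3.1}
If $j=2k-\g\geq0$ and $k+1\geq256(j+2)$, then $\Delta(\g,k)>0$.
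\end{proposition}

\begin{proof}
Consider the good pairs of type $(\g,k)$. The sets $[\g-k,\infty)$, $E$,
$T^*$ and $E+e+1$ are closed under adding $m$. So, for given $m$, the pair
is determined by the number of elements in each class modulo $m$ of the two
differences in (\ref{eq3.1}). This leaves at most
$\binom{m+j}{j}^2\leq4^{m+j}$ possibilities. Hence at most $4^{4j+2}$ of
our pairs have $m\leq3j+1$.

If $m\geq3j+2$, the interval $[\g-k,\g-k+m)$ contains at least $2(j+1)$
elements of $E$, and they are generators. Deleting one of them gives a good
pair of type $(\g,k+1)$. The new ideal misses exactly $j+1$ elements of
$[\g-k,\infty)$, so the new pair is obtained at most $j+1$ times. Therefore
$$
a(\g,k)\leq\tfrac12\,a(\g,k+1)+4^{4j+2}\, .
$$
On the other hand, let $E=[k+1,\infty)$ and
$T=\{0\}\cup Y\cup[2k+3,\infty)$, where $Y\subseteq[k+2,2k+2]$ has $j+2$
elements. This is a good pair of type $(\g,k+1)$. Thus
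$a(\g,k+1)\geq\binom{k+1}{j+2}\geq4^{4j+8}$, and the result follows.
\end{proof}

For $k$ close to $2\g$ we count bad pairs. Here $T$ is close to being
symmetric, and we use the standard duality with respect to the canonical
ideal.

\begin{proposition}\label{prop3.2}
If $j=2\g-k$ satisfies $1\leq j\leq\g/10$, then
$$
\Delta(\g,k)\geq2^{\g/3-2j}-2\g\binom{2\g}{\leq3j}^2 .
$$
\end{proposition}

\begin{proof}
Divide the bad pairs of type $(\g,k)$ into three classes:
$$
\text{I: $F\notin B$;}\qquad
\text{II: $F$ is a generator of $B$;}\qquad
\text{III: $F\in B+T^*$.}
$$

{\bf Claim.} Class I has at least $2^{\g/3-2j}$ elements.

We adapt Backelin's construction of symmetric semigroups \cite{Backelin}.
Let $f=2(\g-j)+1$. There are $N\geq f/6-1$ sets $\{x,f-x\}$ with
$f/3<x<f/2$, and $N\geq j-1$. Discard $j-1$ of them and pick one element
from each of the others, forming a set $Y$. Then
$T=\{0\}\cup Y\cup\{x\geq2f/3:x\neq f\}$ is a numerical semigroup with
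$F=f$ and genus $(f+1)/2+j-1=\g$. The pair $(T,\g-j+T)$ is in class I. As
$N-j+1\geq\g/3-2j$, the claim follows.

\smallskip
Now let $(T,E)$ be a bad pair of type $(\g,k+1)$, and put
$d=2\g-1-F\geq0$. From $k+1=e+\g-\#(B\setminus T)$ and $2e+1\leq F$ we get
\begin{equation}\label{eq3.2}
\#(B\setminus T)+d/2\leq j-2\, .
\end{equation}
The pairs with $F\notin B$ are mapped injectively into class II by adding
$F$ to $B$.

Suppose that $F\in B$. Consider the ideals
$$
\Omega=\{x:F-x\notin T\}\, ,\qquad I=\{x:F-x\notin B\}\, .
$$
Both $T$ and $I$ are contained in $\Omega$. Their complements in $\Omega$
lie in $[0,F]$ and have $d$ and $\#(B\setminus T)$ elements respectively.
So the symmetric difference $I\triangle T$ is a subset of $[0,F]$ with at
most $2j$ elements. Moreover $I\subseteq[1,\infty)$, because
$B\supseteq[F,\infty)$. If $z$ is a generator of $I$, then $F-z$ is addable
for $B$.

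Call the pair {\em exceptional} if $I$ has fewer than $j$ generators in
$T\cap[1,F)$. If it is not exceptional, each such generator $z$ gives the
pair $(T,e+B')$ with $B'=B\cup\{F-z\}$. This pair is in class III, since
$F=(F-z)+z$. By (\ref{eq3.2}) it is obtained at most
$\#(B'\setminus T)<j$ times. So the non-exceptional pairs with $F\in B$ are
no more numerous than class III.

For an exceptional pair, the set $X$ of generators of $I$ smaller than $F$
has at most $3j$ elements. The pair is determined by $F$, $X$ and
$I\triangle T$. Indeed, let $0\leq x<F$ and suppose that $T\cap[0,x)$ is
known. We have $x\in I$ if and only if $x-z\in T$ for some $z\in X$. This
can be decided, since all $z\in X$ are positive, and then $I\triangle T$
tells whether $x\in T$. In this way we recover $T$, hence $I$ and $B$, and
finally $e$ from the degree. So there are at most
$2\g\binom{2\g}{\leq3j}^2$ exceptional pairs. We conclude by the Claim and
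Lemma \ref{lem2.2}(2).
\end{proof}

\section{On the transition pairs}\label{s4}

\begin{definition}\label{def4.1}
A pair $(T,E)$ is a {\em transition pair} if exactly one of $(T,E)$ and
$(T,E+1)$ is good. Its sign $\sgn(T,E)$ is $+1$ if $(T,E+1)$ is good and
$-1$ otherwise. We put
$$
L=\max\{F-2m,\ F(E)-2m,\ |e-m|\}\, ,
$$
and call the pair {\em short} if $m\leq4L+1$.
\end{definition}

Clearly $\Delta(\g,k)$ is the sum of the signs of the transition pairs of
type $(\g,k)$. For such a pair $E+E+s\subseteq T$ for some $s\in\{1,3\}$.
By Lemma \ref{lem2.2}(4),
\begin{equation}\label{eq4.1}
2e+1\leq F\, ,\qquad -1\leq e\leq k\leq2\g-1\, .
\end{equation}
If $\g\geq1$, then $1\notin T$ and so $e\geq0$. Given $u,v>0$, the
{\em weight} of a pair of type $(\g,k)$ is $u^\g v^k$.

\begin{proposition}\label{prop4.2}
Let $0<v\leq1$ and $u=u(v)$. There is $c>0$ such that the total weight of
the short transition pairs with $g(T)=\g$ is $O(\exp(-c\g))$.
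\end{proposition}

\begin{proof}
Let $\g$ be large. Group the pairs according to the data
$\mu,\nu,T_+,E_+$ of Corollary \ref{cor2.5} and the numbers
$s,m,e,F,F(E)$. There are $\exp(o(\g))$ groups, so it is enough to bound,
uniformly, the weight of one nonempty group. Put
$$
T_-=(T_++\mu)\cup(E_++\nu+s)\, ,\qquad E_-=E_++\mu\, ,
$$
$$
\tau=\deg T_+\, ,\qquad\sigma=\deg E_+\, ,\qquad
\alpha=\#(T_+\setminus T_-)\, .
$$
Every pair of the group satisfies $T_-\subseteq T\subseteq T_+$ and
$E_-\subseteq E\subseteq E_+$. The sum of $u^{\deg T}v^{\deg E}$ over all
sets $T,E$ satisfying these inclusions is
$$
W=u^\tau v^\sigma(1+u)^\alpha(1+v)^\mu\, .
$$

{\bf Step 1.} Since $P=1$, comparing coefficients gives
\begin{equation}\label{eq4.2}
-\log W=\lambda_1(\tau-\alpha)+\lambda_2(2\sigma-\tau-\alpha)
+\lambda_3(\tau-\mu)\, ,
\end{equation}
where $\lambda_1=\frac12\log(v(1+u)^2)$, $\lambda_2=-\frac12\log v\geq0$
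and $\lambda_3=\log(1+v)>0$. Also $\lambda_1>0$, because
$v(1+u)^2=(1+u)/(u+uv)$ and $uv<1$. By (\ref{eq2.1}), (\ref{eq2.2}) and the
definition of $T_-$,
$$
\alpha\leq\mu\leq\tau+K\, ,\qquad\nu\leq\sigma+K\, ,\qquad
\tau+\alpha=\deg T_-\leq\sigma+\nu+3\, .
$$
So each of the three brackets in (\ref{eq4.2}) is at least $-K-3$. Thus
$W\leq\exp(O(K))$, and $W$ is exponentially small in $\g$ if
$\tau-\alpha>\eta\g$, where $\eta=1/1000$.

We may therefore assume $\tau-\alpha\leq\eta\g$. The set $T_+$ misses at
most $\tau-\mu+K$ integers $\geq\mu$, and $T_-$ has at most $K+\mu-\alpha$
elements below $2\mu$. Also $\g\leq\deg T_-=\tau+\alpha$. Hence
\begin{equation}\label{eq4.3}
\#\big([\mu,\infty)\setminus T_+\big)\leq2\eta\g\, ,\qquad
\#\big(T_-\cap[0,2\mu)\big)\leq2\eta\g\, ,\qquad \mu\geq\g/3\, .
\end{equation}

{\bf Step 2.} Form random sets $\bT\subseteq T_+$ and $\bE\subseteq E_+$ by
deleting, independently, each element of $T_+\setminus T_-$ with
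probability $p$ and each element of $E_+\setminus E_-$ with probability
$q$. The weight of the group is $W$ times the probability that $(\bT,\bE)$
belongs to it. We show that this probability is exponentially small.

A {\em pattern} is the conjunction of two conditions, each of the form
$x\in\bT$, $x\notin\bT$, $x\in\bE$ or $x\notin\bE$, on two different
indicator variables. Its probability is either $0$ or at least $p_0^2$,
where $p_0=\min\{p,1-p,q,1-q\}$. Suppose we find $\eta\g$ patterns of
positive probability such that no pair of the group satisfies any of them,
and each variable occurs in at most two of them. Then we can select a third
of them with no variable in common. The probability of the group is then at
most $(1-p_0^2)^{\eta\g/3}$, and we are done.

Let $h=\#([e,\infty)\setminus E_+)$. There are $h$ integers $y\geq e+\mu$
outside $E_-$. Each gives the pattern ``$y-e\in\bT$, $y\notin\bE$'', which
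contradicts $e+T\subseteq E$. By (\ref{eq4.3}) at most $2\eta\g$ of these
patterns have probability $0$. So we may assume $h\leq3\eta\g$.

Let $\ell=\lfloor\g/60\rfloor$. In each of the following cases we list one
pattern for every $i\in[0,\ell)$.
\begin{center}
\begin{tabular}{lll}
(a) & $m\leq\mu-\ell$: & $e+i\in\bE$, \ $e+i+m\notin\bE$;\\
(b) & $F\geq2\mu+2\ell$: & $\mu+i\in\bT$, \ $F-\mu-i\in\bT$;\\
(c) & $F(E)\geq e+\mu+\ell$: & $\mu+i\in\bT$, \ $F(E)-\mu-i\in\bE$;\\
(d) & $2e+s\leq2\mu-\ell$: & $e+i\in\bE$, \ $2e+s+i\notin\bT$.
\end{tabular}
\end{center}
They contradict, respectively, $E+m\subseteq E$, $F\notin T+T$,
$F(E)\notin E+T$ and $E+e+s\subseteq T$. By (\ref{eq4.3}), the bound on
$h$, and $\min E_-=e+\mu$, in each case at least
$\ell-5\eta\g\geq\eta\g$ of the patterns have positive probability.

It remains to see that one of the four cases occurs. Otherwise, using
$m\leq\mu$ and (\ref{eq4.1}), we would have
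$$
\mu-\ell<m\leq\mu\, ,\qquad \mu-\ell<e<\mu+\ell\, ,\qquad
F<2\mu+2\ell\, ,\qquad F(E)<2\mu+2\ell\, .
$$
Then $L<4\ell$ and $m>\g/3-\ell>16\ell+1$, so the pairs would not be short.
\end{proof}

We now show that the remaining transition pairs arise from short ones by
inserting an arbitrary block. This is in the spirit of the description of
the semigroups with $F<3m$ in \cite{Zhao}; see also \cite{EF}. Define
$$
R(u,v)=\sum_{m\leq4L}\sgn(T,E)\,u^\g v^k\, ,\qquad
H(u,v)=\sum_{m=4L+1}\sgn(T,E)\,u^\g v^k\, ,
$$
where the sums run over transition pairs. These are power series in $u$
whose coefficients are Laurent polynomials in $v$.

\begin{lemma}\label{lem4.3}
As formal series,
\begin{equation}\label{eq4.4}
\sum_{\g,k}\Delta(\g,k)\,u^\g v^k=R+\frac H{1-P}\, .
\end{equation}
\end{lemma}

\begin{proof}
Let $(T,E)$ be a transition pair with $n:=m-4L-1\geq0$. Cut $\bZ$ into
$$
\text{the head $(-\infty,m+2L]$,}\quad
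\text{the middle $(m+2L,2m-2L)$,}\quad
\text{the tail $[2m-2L,\infty)$.}
$$
The middle has $n$ elements. Both $T^*$ and $E$ are contained in
$[m-L,\infty)$ and contain $(2m+L,\infty)$. Let $x,y\in T^*\cup E$. Then
$x+y$ lies in the tail, and $x+y>2m+L$ unless $x$ and $y$ both lie in the
head. Hence the truth of each of the conditions
$$
T^*+T^*\subseteq T^*\, ,\quad E+T^*\subseteq E\, ,\quad
E+E+1\subseteq T^*\, ,\quad E+E+3\subseteq T^*
$$
depends only on the heads of $T^*$ and $E$ translated by $-m$ and on their
tails translated by $-2m$. The same data determine the value of the maximum
that defines $L$.

Given $n'\geq0$, translate both heads by $n'-n$ and both tails by
$2(n'-n)$, and fill the new middle of each set arbitrarily. By the above,
we get a transition pair with the same $L$, the same sign, and multiplicity
$4L+1+n'$. Every transition pair with $m\geq4L+1$ arises exactly once in
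this way from a pair with $n=0$. When $n=0$, the operation raises the
degree of each set by $n'$ plus the number of middle positions left empty
in that set. Summing over the fillings thus multiplies the weight by
$P^{n'}$.
\end{proof}

The coefficient of $u^\g v^k$ in $1/(1-P)$ is
\begin{equation}\label{eq4.5}
M(\g,k)=\sum_{n\geq0}\binom n{\g-n}\binom n{k-n}\, .
\end{equation}

\begin{lemma}\label{lem4.4}
Let $u=u(v)$ and $\widetilde M(\g,k)=M(\g,k)u^\g v^k$. The following hold
uniformly for $v$ in a compact subset of $(0,\infty)$.
\begin{enumerate}
\item[\rm(1)] $\widetilde M(\g,k)=O((1+\g)^{-1/2})$ for all $\g\geq0$ and
all $k$.
\item[\rm(2)] If $k/\g=\kappa(v)$ and $i,j$ are fixed, then
$\widetilde M(\g-i,k-j)=(C(v)+o(1))\g^{-1/2}$, where
$$
C(v)^2=\frac{1+p}{2\pi\big((1+p)^2q(1-q)+(1+q)^2p(1-p)\big)}\, .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_n$ and $V_n$ be random walks from $0$ with steps $1$ and $2$, the
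step $2$ having probability $p$ and $q$ respectively. Since $P=1$,
$$
\widetilde M(\g,k)=\sum_{\g/2\leq n\leq\g}\Pr(U_n=\g)\Pr(V_n=k)\, .
$$
The first walk visits $\g$ at most once, so $\sum_n\Pr(U_n=\g)\leq1$. By
the de Moivre--Laplace theorem $\Pr(V_n=k)=O((1+n)^{-1/2})$, whence (1).

For (2) put $n_0=\g/(1+p)=k/(1+q)$, and fix a large number $A$. The same
two facts show that the terms of $\widetilde M(\g-i,k-j)$ with
$|n-n_0|>A\sqrt\g$ contribute $O(\g^{-1/2}(\exp(-cA^2)+o(1)))$ for some
$c>0$. Each of the other terms equals
$$
\frac{1+o(1)}{2\pi n_0\sqrt{p(1-p)q(1-q)}}
\exp\left(-\frac{(n-n_0)^2}{2n_0}
\Big(\frac{(1+p)^2}{p(1-p)}+\frac{(1+q)^2}{q(1-q)}\Big)\right).
$$
Their sum is a Riemann sum for a Gaussian integral, and we let
$A\to\infty$.
\end{proof}

\begin{theorem}\label{thm4.5}
There is $v_1\in(1,v_0)$ such that $H(u(v),v)$ is finite, continuous and at
least $1/2$ for $0<v\leq v_1$. If $k/\g=\kappa(v)$, then
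$$
\Delta(\g,k)=\big(H(u(v),v)+o(1)\big)\,M(\g,k)\qquad(\g\to\infty)\, ,
$$
uniformly for $v$ in a compact subset of $(0,v_1]$.
\end{theorem}

\begin{proof}
By (\ref{eq4.1}) we have $k=O(\g)$ for transition pairs. Hence the bound of
Proposition \ref{prop4.2} persists, with a smaller $c$, on a neighborhood
of each point $(u(v),v)$ with $v\leq1$. Choose $v_1>1$ close to $1$. By
compactness, the bound holds uniformly on a neighborhood of any compact
part of the arc $\{(u(v),v):0<v\leq v_1\}$. There $R$ and $H$ converge
absolutely and uniformly, and so they are continuous.

{\bf Claim.} $H(u(v),v)\geq1$ for $0<v<1$.

For $v<1$ the left side of (\ref{eq4.4}) equals
$\frac{1-v}v\sum a(\g,k)u^\g v^k$. Among the good pairs are
$$
T=\{0,m\}\cup X\cup[2m,\infty)\, ,\qquad E=\{e\}\cup Y\cup[e+m,\infty)\, ,
$$
with $e\geq m\geq1$, $X\subseteq(m,2m)$ and $Y\subseteq(e,e+m)$. For
$u<u(v)$ their total weight is $\frac v{1-v}\sum_{m\geq1}P^{m-1}$. Thus
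$R+H/(1-P)\geq1/(1-P)$. Multiplying by $1-P$ and letting $u$ increase to
$u(v)$ proves the Claim.

\smallskip
By continuity $H(u(v),v)\geq1/2$ on $(0,v_1]$, after moving $v_1$ closer to
$1$ if necessary. Write $H=\sum H_{ij}u^iv^j$. For $u=u(v)$, equation
(\ref{eq4.4}) gives
$$
\Delta(\g,k)u^\g v^k=O(\exp(-c\g))+
\sum_{i\leq\g}\sum_jH_{ij}u^iv^j\,\widetilde M(\g-i,k-j)\, .
$$
Fix $i_0$. By Lemma \ref{lem4.4}(1), the terms with $i>\g/2$ have an
exponentially small sum, and those with $i_0<i\leq\g/2$ contribute
$O(\g^{-1/2}\exp(-ci_0))$. Lemma \ref{lem4.4}(2) applies to the finitely
many terms with $i\leq i_0$, and to $\widetilde M(\g,k)$ itself. Letting
$i_0\to\infty$ completes the proof.
\end{proof}

\section{On the numbers $b(\g,k)$}\label{s5}

In this section $k/\g$ lies between $\kappa_0$ and $2$. We first find
$b(\g,k)$ up to a factor $\exp(o(\g))$, and then show that this rough
information is enough to compare consecutive values of $k$. For the upper
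bound we combine Corollary \ref{cor2.5} with the reflection $x\mapsto F-x$,
which is also used in \cite{Backelin}, \cite{Bacher} and \cite{Zhu}.

\begin{lemma}\label{lem5.1}
Let $\cK\subseteq\cR\cap\{v>1\}$ be compact. There is $c>0$ such that,
uniformly for $(u,v)\in\cK$,
\begin{enumerate}
\item[\rm(1)] $\sum_kb(\g,k)\,u^\g v^k\leq\exp(o(\g))$;
\item[\rm(2)] $\sum_{g(T)=\g}u^\g v^{\g+F/2}=O(\exp(-c\g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=uv^2$, $y=1/v$ and $z=x(1+y)$. Then
\begin{equation}\label{eq5.1}
P=z(1+xy^2)\leq1\, ,\qquad Q=x^2z(2+yz)\leq1\, .
\end{equation}
In particular $x<z<1$ and $2xy<z$.

(1) A bad pair has $e<F/2$. Summing a geometric series over $e$, we see
that it suffices to bound the sum of $u^\g v^{\deg B+(F+1)/2}$ over all $T$
of genus $\g$ and all ideals $B$ of $T$ with $\min B=0$. By Corollary
\ref{cor2.5} applied to $(T,B)$, we may fix $F$, $\mu$, $T_+$ and $B_+$ at
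the cost of a factor $\exp(o(\g))$.

The sets $T,T_+,B,B_+$ are closed under adding $\mu$. For $0\leq i<\mu$ let
$w_i,t_i,\beta_i,d_i$ be the numbers of nonnegative integers congruent to
$i$ modulo $\mu$ which they respectively miss. The $w_i$ and $\beta_i$
determine $T$ and $B$, and
\begin{equation}\label{eq5.2}
w_i\in\{t_i,t_i+1\}\, ,\qquad\beta_i\in\{d_i,d_i+1\}\, ,\qquad
\beta_i\leq w_i\, .
\end{equation}
Moreover $t_i\geq1$ for all but at most $K$ indices $i$. Let
$i'\in[0,\mu)$ be congruent to $F-i$, and put $h_i=1+(F-i-i')/\mu$. The
element $(i+w_i\mu)+(i'+w_{i'}\mu)$ of $T$ is congruent to $F$, so it is at
least $F+\mu$. That is,
\begin{equation}\label{eq5.3}
w_i+w_{i'}\geq h_i\, .
\end{equation}
Since $\sum w_i=\g$, $\sum\beta_i=\deg B$ and $\sum h_i=F+1$, we have
\begin{equation}\label{eq5.4}
u^\g v^{\deg B+(F+1)/2}=\prod_{i=0}^{\mu-1}
x^{w_i}\,y^{w_i-\beta_i}\,y^{(w_i+w_{i'}-h_i)/2}\, .
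\end{equation}
Sum the right side over all solutions of (\ref{eq5.2}) and (\ref{eq5.3}).
The result is a product over the orbits of the involution $i\mapsto i'$,
and each orbit contributes at most $16$. At most $K+2$ orbits are
singletons or contain an index with $t_i=0$. So it is enough to show that
every other orbit $\{i,i'\}$ contributes at most $1$.

For $j=0,1$ let $\omega_j$ be the sum of $x^{w_i}y^{w_i-\beta_i}$ over the
allowed $\beta_i$ when $w_i=t_i+j$. Define $\omega'_j$ likewise for $i'$.
Since $t_i\geq1$, we have coordinatewise
$$
(\omega_0,\omega_1)\leq(z,\,xyz)\quad\text{if $d_i<t_i$}\, ,\qquad
(\omega_0,\omega_1)\leq(x,\,xz)\quad\text{if $d_i\geq t_i$}\, .
$$
Say that $i$ is of the first or of the second kind accordingly. With
$h=h_i-t_i-t_{i'}$, the contribution of the orbit is
$$
\Sigma=\sum_{j,j'\in\{0,1\},\ j+j'\geq h}
\omega_j\,\omega'_{j'}\,y^{j+j'-h}\, .
$$
If $h\geq2$, then $\Sigma\leq\omega_1\omega_1'\leq1$. If $h\leq0$, then
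$\Sigma\leq(\omega_0+y\omega_1)(\omega'_0+y\omega'_1)\leq1$, because
$z+xy^2z=P$ and $x+xyz\leq z$. If $h=1$, then
$\Sigma=\omega_0\omega'_1+\omega_1\omega'_0+y\omega_1\omega'_1$, which is
at most
\begin{align*}
xyz^2(2+xy^2)&\leq2xy\,zP\leq1&&\text{if both indices are of the first kind},\\
xz(P+xy)&\leq z^2\leq1&&\text{if they are of different kinds},\\
x^2z(2+yz)&=Q\leq1&&\text{if both are of the second kind}.
\end{align*}

(2) Repeat the argument with $B=T$, so that $\beta_i=w_i$ and
$(\omega_0,\omega_1)\leq(x,x^2)$. In the three cases for $h$, the
contribution $\Sigma$ is now at most $x^4$, $(x+yx^2)^2$ and $2x^3+yx^4$.
These numbers are strictly less than $1$, as $x+yx^2<z$ and $2x^3+yx^4<Q$.
By compactness there is $\rho>1$ such that they stay below $1$ on $\cK$
when $x$ is replaced by $\rho x$. This replacement multiplies
(\ref{eq5.4}) by $\rho^\g$. So the sum in (2) is at most
$\rho^{-\g}\exp(o(\g))$.
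\end{proof}

\begin{lemma}\label{lem5.2}
Let $J\subseteq(\kappa_0,2)$ be compact. Uniformly for $k/\g\in J$,
$$
b(\g,k)=\exp\big(\g\,\psi(k/\g)+o(\g)\big)\, .
$$
\end{lemma}

\begin{proof}
The upper bound follows from Lemmas \ref{lem2.6}(3) and \ref{lem5.1}(1).

For the lower bound let $n,l\geq0$ and $m=2l+n+2$. We define subsets $T,B$
of $\bN_0$, closed under adding $m$, by the numbers $w_i,\beta_i$ of
elements they miss in the class of $i$ modulo $m$. Take
$(w_0,\beta_0)=(0,0)$ and $(w_{2l+1},\beta_{2l+1})=(3,1)$, and choose the
other values subject to
\begin{align*}
&w_i\in\{1,2\}\, ,\quad1\leq\beta_i\leq w_i\, ,\quad w_i+w_{2l+1-i}\geq3
&&\text{for $1\leq i\leq2l$}\, ,\\
&w_i\in\{1,2\}\, ,\quad\beta_i\in\{0,1\}&&\text{for $2l+1<i<m$}\, .
\end{align*}
The only gap of $T$ above $2m$ is $F=2m+2l+1$, and it is not a sum of two
elements of $T$. So $T$ is a numerical semigroup. The set $B$ contains $T$
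and $(m+2l,\infty)$, and its nonzero elements exceed $2l$. So $B$ is an
ideal. With $e=3l+n+2$ we have $2e+1=F$, and hence $(T,e+B)$ is bad.

Distribute the factor $v^e$ by giving $v^3$ to each of the $l$ couples
$\{i,2l+1-i\}$ and $v$ to each of the last $n$ indices. Then each couple
contributes $Q$ and each of those indices contributes $P$. Thus the
generating polynomial of these bad pairs is $u^3v^3P^nQ^l$, and $b(\g,k)$
is at least the coefficient of $u^{\g-3}v^{k-3}$ in $P^nQ^l$.

Let $\cK$ be as in Lemma \ref{lem2.6}(3), and let $(u,v)\in\cK$ attain
$\psi(k/\g)$. The Karush--Kuhn--Tucker conditions for this convex problem,
in the variables $(\log u,\log v)$, give reals $n_0,l_0\geq0$ with
$$
(\g,k)=n_0\nabla\log P+l_0\nabla\log Q\, ,\qquad P^{n_0}=Q^{l_0}=1\, .
$$
Give each term $\theta$ of the polynomial $P$ the multiplicity
$n_0\theta(u,v)/P(u,v)$, and each term $\theta$ of $Q$ the multiplicity
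$l_0\theta(u,v)/Q(u,v)$. The exponent vectors, counted with these
multiplicities, add up to $(\g,k)$. One of $n_0,l_0$ has order $\g$, and
the exponent vectors of each of $P$ and $Q$ include the vertices of a unit
square. So, changing each multiplicity by $O(1)$, we can make all of them
nonnegative integers and make the sum exactly $(\g-3,k-3)$. This singles
out a term in the multinomial expansion of $P^nQ^l$, where $n=n_0+O(1)$ and
$l=l_0+O(1)$. By Stirling's formula its value at $(u,v)$ is at least
$\g^{-O(1)}P^nQ^l\geq\g^{-O(1)}$. Therefore
$b(\g,k)u^\g v^k\geq\g^{-O(1)}$.
\end{proof}

\begin{theorem}\label{thm5.3}
Let $J\subseteq(\kappa_0,2)$ be compact. There is $\lambda>1$ such that,
uniformly for $k/\g\in J$,
$$
b(\g,k-1)\geq(\lambda-o(1))\,b(\g,k)\, .
$$
\end{theorem}

\begin{proof}
For a pair $(T,E)$ let $r(E)$ be the number of generators of $E$ and $t(E)$
the number of addable integers. Adding an addable integer to the ideal of a
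bad pair of type $(\g,k)$ gives a bad pair $(T,E')$ of type $(\g,k-1)$ with
$r(E')\leq r(E)+1$. Each $(T,E')$ is obtained at most $r(E')$ times. Hence
\begin{equation}\label{eq5.5}
b(\g,k-1)\geq\sum\frac{t(E)}{r(E)+1}\, ,
\end{equation}
the sum being over the bad pairs of type $(\g,k)$.

Take $\cK$ as in Lemma \ref{lem2.6}(3), and fix $\lambda$ with
$1<\lambda<\min_{\cK}v$. Let $(u,v)\in\cK$ attain $\psi(k/\g)$. By Lemma
\ref{lem5.2}, the bad pairs of type $(\g,k)$ have total weight
$\exp(o(\g))$. In view of (\ref{eq5.5}), it is enough to show that those
with $t(E)<\lambda(r(E)+1)$ have exponentially small weight.

{\bf Case $r(E)\leq\eta\g$}, where $\eta>0$ is a small constant. The
generators of $B$ lie in $[0,2\g)$. So for given $T$ and $k$ there are at
most $\binom{2\g}{\leq\eta\g}$ such ideals $E$. Also
$k=e+\deg B\leq F/2+\g$. By Lemma \ref{lem5.1}(2) the total weight is
$O\big(\binom{2\g}{\leq\eta\g}\exp(-c\g)\big)$. We fix $\eta$ so that this
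is exponentially small.

{\bf Case $r(E)>\eta\g$.} Fix $r$ and $t$ with $\eta\g<r\leq\g+1$ and
$t<\lambda(r+1)$; there are $O(\g^2)$ choices. Let $N$ be the number of bad
pairs of type $(\g,k)$ with $r(E)=r$ and $t(E)=t$. Let
$j=\lfloor\delta\g\rfloor$, where $\delta>0$ is small. In each of these
pairs choose $x_1,x_2\in E$ with $x_1+x_2+1\notin T$, and delete any $j$
generators other than $x_1,x_2$. This gives a bad pair $(T,E')$ of type
$(\g,k+j)$. The deleted elements are addable for $E'$, and any other
integer addable for $E'$ is addable for $E$. So $t(E')\leq t+j$, and
$(T,E')$ is obtained at most $\binom{t+j}j$ times. Thus
$$
N\binom{r-2}j\leq b(\g,k+j)\binom{t+j}j\, .
$$
By Lemma \ref{lem5.1}(1), it follows that
$$
N\,u^\g v^k\leq\exp(o(\g))\left(\frac{t+j}{v\,(r-1-j)}\right)^j .
$$
The fraction is at most
$(\lambda+\delta/\eta)/(v(1-\delta/\eta))+o(1)$. For small $\delta$ this is
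bounded by a constant less than $1$ on $\cK$, and we are done.
\end{proof}

\section{The main theorem and further results on $N_\g(g)$}\label{s6}

\begin{theorem}\label{main}
There is $g_0$ such that, for every $g\geq g_0$,
$$
N_\g(g+1)>N_\g(g)\qquad\text{for all}\quad
\g=\lfloor g/3\rfloor+1,\ldots,\lfloor2g/3\rfloor\, .
$$
Moreover, uniformly in this range as $g\to\infty$,
$$
\frac1\g\log\big(N_\g(g+1)-N_\g(g)\big)=\psi(g/\g-1)+o(1)\, .
$$
\end{theorem}

\begin{proof}
Put $k=g-\g$. Then $\g/2\leq k\leq2\g-1$, the difference in question is
$\Delta(\g,k)$, and $\g\to\infty$ with $g$. Fix $\delta>0$, and let
$\epsilon>0$ be small in terms of $\delta$. We show that, for large $\g$,
$\Delta(\g,k)$ is positive and $\g^{-1}\log\Delta(\g,k)$ is within
$2\delta$ of $\psi(k/\g)$. By Lemma \ref{lem2.6}(2) we may assume that
$\psi$ is within $\delta$ of $0$ on $[1/2,1/2+\epsilon]$, and within
$\delta$ of $\frac13\log2$ on $[2-\epsilon,2]$.

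{\bf 1.} Let $k/\g\leq1/2+\epsilon$. Then $\Delta(\g,k)\geq1$ by
Proposition \ref{prop3.1}. A good pair of type $(\g,k+1)$ is determined by
the two differences in (\ref{eq3.1}), which lie in $[0,5\g)$. Hence
$$
\Delta(\g,k)\leq a(\g,k+1)\leq\binom{5\g}{\leq2\epsilon\g+2}^2
\leq\exp(\delta\g)\, .
$$

{\bf 2.} Let $1/2+\epsilon\leq k/\g\leq\kappa(v_1)$, and write
$k/\g=\kappa(v)$. By Theorem \ref{thm4.5} and Lemma \ref{lem4.4}(2),
$\Delta(\g,k)$ lies between two positive constant multiples of
$\g^{-1/2}u(v)^{-\g}v^{-k}$. This equals $\g^{-1/2}\exp(\g\psi(k/\g))$ by
Lemma \ref{lem2.6}(1).

{\bf 3.} Let $\kappa(v_1)\leq k/\g\leq2-\epsilon$. Since
$\kappa(v_1)>\kappa_0$, Theorem \ref{thm5.3} applies to $k+1$, with a
slightly larger interval $J$. By Lemma \ref{lem2.2}(2) it gives
$$
(1-1/\lambda-o(1))\,b(\g,k)\leq\Delta(\g,k)\leq b(\g,k)\, ,
$$
and we conclude by Lemma \ref{lem5.2}.

{\bf 4.} Let $k/\g\geq2-\epsilon$. Proposition \ref{prop3.2} gives
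$\Delta(\g,k)\geq2^{\g/3}\exp(-\delta\g)$. By the proof of Lemma
\ref{lem2.6}(2) there is $(u,v)\in\cR$, depending only on $\delta$, with
$v>1$ and $uv^2\geq2^{-1/3}\exp(-\delta/2)$. Then Lemma \ref{lem5.1}(1)
gives
\[
\Delta(\g,k)\leq b(\g,k)\leq\exp(o(\g))\,(uv^2)^{-\g}v^{\epsilon\g}
\leq2^{\g/3}\exp(\delta\g)\, .\qedhere
\]
\end{proof}

Outside the range of Theorem \ref{main} we have either $N_\g(g)=0$ or
$N_\g(g+1)=N_\g(g)$. So for $g\geq g_0$ the inequality
$N_\g(g+1)\geq N_\g(g)$ holds for every $\g\geq0$. For
$g/\g<1+\kappa_0$ we can be more precise.

\begin{corollary}\label{cor6.2}
Let $g\to\infty$ with $g/\g$ in a compact subset of
$\big(3/2,(7+\sqrt3)/4\big)$, and define $v\in(0,1)$ by
$\kappa(v)=g/\g-1$. Then
$$
N_\g(g)\sim\frac{v\,H(u(v),v)}{1-v}
\sum_{n\geq0}\binom n{\g-n}\binom n{g-\g-n}
\qquad\text{and}\qquad
\frac{N_\g(g+1)}{N_\g(g)}=\frac1v+o(1)\, .
$$
\end{corollary}

\begin{proof}
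By (\ref{eq4.4}),
\begin{equation}\label{eq6.1}
\sum_{\g,k}a(\g,k)\,u^\g v^k=\frac v{1-v}\Big(R+\frac H{1-P}\Big)\, .
\end{equation}
As $v$ stays away from $1$, the series $vR/(1-v)$ and $vH/(1-v)$ obey the
same bounds as $R$ and $H$. So the last paragraph of the proof of Theorem
\ref{thm4.5} applies, with the sum now truncated in $j$ as well as in $i$.
This gives the first formula. Comparing it with Theorem \ref{thm4.5} gives
the second.
\end{proof}

\begin{remark}
For $g=2\g$ we have $u(v)=v=1/\varphi$, so the ratio in Corollary
\ref{cor6.2} tends to $\varphi$. Putting $u=v=x$ in (\ref{eq6.1}) gives
$$
\sum_gn_gx^g=\frac x{1-x}
\left(R(x,x)+\frac{H(x,x)}{(1-x-x^2)(1+x+x^2)}\right).
$$
Here $xR(x,x)$ and $H(x,x)$ converge in a disc of radius larger than
$1/\varphi$, and $H(1/\varphi,1/\varphi)\geq1$. Thus Section \ref{s4}
contains Zhai's theorem, with an exponentially small error term as in
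\cite{Bacher} and \cite{Zhu}.
\end{remark}

\end{document}
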